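\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\caps}[1]{\textup{\textsc{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gu}{\mathfrak{g}}
\newcommand{\ho}{\mathfrak{h}}
\newcommand{\ko}{\mathfrak{k}}
\newcommand{\mo}{\mathfrak{m}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\omkks}{\Omega^{\mathcal{O}}}
\newcommand{\spr}[1]{/\negmedspace/_{#1}}
\newcommand{\sporb}{/\negmedspace/_{\mathcal{O}}}
\newcommand{\lorb}[1]{{#1}_{(L)}^{\mathcal{O}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\longto}{\longrightarrow}
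\newcommand{\hookto}{\hookrightarrow}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}

\title[Cotangent Bundle Reduction \& Gauge Fixing]
      {Singular Cotangent Bundle Reduction\\ \&\\ Gauge Fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cotangent bundles, singular symplectic quotients, gauge fixing}
\subjclass[2020]{53D20}

\begin{document}

\begin{abstract}
We give a short proof of Hochgerner's bundle description of the symplectic
quotients of a cotangent bundle over a proper $G$-manifold with one orbit
type, including his formula for the reduced form. The group, the coadjoint
orbit and the connection are arbitrary. The proof restricts covectors to a
slice in the base. It needs no singular reduction theorem for $G$, no
reduction in stages, and no curvature computation.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a manifold with a proper action of a Lie group $G$, and suppose
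that all isotropy groups are conjugate to one subgroup $H$. Write
$\mu: T^*Q\to\gu^*$ for the momentum map of the lifted action, and fix a
coadjoint orbit $\orb$ in its image. The subject of this note is the quotient
\[
 T^*Q\sporb G := \mu^{-1}(\orb)/G .
\]
Although $Q/G$ is a manifold, this space is usually singular. The main theorem
of Hochgerner~\cite[Theorem~5.6]{Hoc04} says that a generalized connection
form $A$ on $Q$ turns it into a stratified symplectic fiber bundle
\[
 \orb\spr{0}H\hookto T^*Q\sporb G\longto T^*(Q/G),
\]
describes the space and each of its strata as a fibered product, and expresses
the reduced form in terms of $A$. We reprove all of this as
Theorem~\ref{thm:main}.

The argument is as follows. A slice in $Q$ is a local section $s: U\to Q$ of
$Q\to Q/G$ whose values have isotropy group $H$. A covector $p$ based on
$s(U)$ is the same thing as a pair
\[
 (\xi,\lam)=(s^*p,\mu(p))\in T^*U\times\ann\ho .
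\]
In these coordinates the Liouville form is that of $T^*U$, the momentum map is
$\lam$, and the remaining symmetry is the action of $H$ on $\lam$. Thus over
$U$ the quotient is the symplectic product $T^*U\times\orb\spr{0}H$
(Theorem~\ref{thm:local}). A connection changes the coordinates by the shear
$\xi=\eta+\lam\circ s^*A$, and $\eta$ is the bundle projection
(Section~\ref{sec:gauged}).

For free actions the result is due to Marsden and Perlmutter~\cite{MP00},
building on Sternberg~\cite{Ste77} and Weinstein~\cite{Wei78}. The proof of
the general case in \cite{Hoc04} relies on singular reduction for proper
actions at arbitrary orbits~\cite{BL97,OR04}, and on an extension to proper
actions of the singular commuting reduction theorem of Sjamaar and
Lerman~\cite{SL91}. It obtains the smoothness of the fibers from a further
reduction of $T^*(G/H)$, and checks by a curvature expansion that the coupling
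term descends. Later Hochgerner~\cite[Theorem~4.6]{Hoc06} described the
quotient by minimal coupling for the group $N(H)/H$. Perlmutter and
Rodr\'iguez-Olmos~\cite{PR09} constructed it as a Sternberg space by means of
a theory of singular connections; they too identify the fiber by singular
commuting reduction.

The closest precedent for our argument is the proof by Feh\'er and
Pusztai~\cite[Theorem~3.1]{FP08} of the special case of polar actions of
compact groups. The idea of moving the base point to a section and dividing by
the residual group is already there. In their setting the section is global
and horizontal, so that the bundle is a product and no shear occurs, and the
stratified structure of the quotient comes from the general theory. The case
$Q=G/H$ is an instance of symplectic Frobenius reciprocity. Barbieri, Watts
and Ziegler~\cite{BWZ24}, following Ratiu and Ziegler, prove a diffeological
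version of it by explicit maps between level sets, and note that the forms are
most easily compared along the cross-section. The shear is the classical
momentum shift \cite[Section~4.3]{AM78}.

What we add is that gauge fixing proves the whole theorem. Any slice will do,
horizontal or not, and the resulting charts \emph{construct} the stratified
symplectic structure of $T^*Q\sporb G$, so that this need not be known in
advance. The only singular reduction left is that by a compact group at zero
\cite{SL91}, which is needed in any case to speak of the fiber
$\orb\spr{0}H$. So that no reduction theorem is taken on trust, its standard
proof is given in the appendix.

\section{Preliminaries and notation}\label{sec:prel}

Manifolds are smooth, Hausdorff and second countable, and their components may
differ in dimension. Groups act from the left, $\zeta_X$ is the fundamental
vector field of $X\in\gu$, and $g.\lam=\lam\circ\Ad(g^{-1})$ for
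$\lam\in\gu^*$. A subscript $(L)$ selects the points whose isotropy group is
conjugate to $L$ in the acting group. Pull-backs of forms along inclusions,
and along projections onto a factor, are mostly left unwritten.

Let $G$ act properly on $M$, and let $z\in M$. The group $K=G_z$ is compact.
The Slice Theorem \cite[Chapter~2]{DK99} provides a $K$-invariant submanifold
$\Sigma\ni z$ such that $G\times_K\Sigma\to M$, $[g,y]\mapsto g.y$, is a
diffeomorphism onto an open set. The following consequence is well known;
compare \cite[Section~4]{CM18}.

\begin{lemma}\label{lem:types}
If $y\in\Sigma$ and the Lie group $G_y$ is isomorphic to $K$, then $G_y=K$.
Hence all points near $z$ with isotropy group isomorphic to $K$ lie in
$M_{(K)}$.
\end{lemma}

\begin{proof}
The closed subgroup $G_y\subset K$ has the same dimension and the same finite
number of components as $K$.
\end{proof}

Suppose $M=M_{(K)}$. Then $K$ fixes $\Sigma$ pointwise, and the tube is
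$G/K\times\Sigma$. So $M/G$ is a manifold, covered by open sets $U$ that admit
a \caps{gauge}: a section $s: U\to M$ with $G_{s(x)}=K$ for which
\[
 G/K\times U\longto M|U,\qquad (gK,x)\longmapsto g.s(x)
\]
is a diffeomorphism. Two facts can be read off from this product. An invariant
form on $M$ that vanishes on insertion of every $\zeta_X$ is the pull-back of
a unique form on $M/G$. Any other gauge is locally $x\mapsto n(x).s(x)$ with
$n$ smooth, and comparing isotropy groups shows that $n(x)$ lies in the
normalizer $N(K)$.

A map between subsets of manifolds is \caps{smooth} if it extends locally to a
smooth map of the ambient manifolds. The orbit space of an invariant subset
has the quotient topology, and a function on an open part of it is smooth if
its pull-back is. A diffeomorphism of such spaces is a homeomorphism that
matches the smooth functions. Such a space is \caps{stratified symplectic} if
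it is partitioned into locally closed connected symplectic manifolds, the
strata, subject to three conditions.
\begin{enumerate}[(S1)]
\item The partition is locally finite, and a stratum that meets the closure of
  another stratum is contained in that closure.
\item Every point has a neighborhood diffeomorphic to a locally closed subset
  of some $\R^n$ in which the strata satisfy Whitney's condition (b) at that
  point.
\item The Poisson bracket of two smooth functions, computed stratum by
  stratum, is smooth.
\end{enumerate}
Since strata are connected, it suffices to check these conditions on the
members of an open cover, each partitioned into the components of the traces
of the strata.

\section{Singular reduction by a compact group}\label{sec:compact}

Our convention for momentum maps is $i_{\zeta_X}\om=d\pair{J,X}$.

\begin{theorem}[Reduction at zero]\label{thm:zero}
Let a compact Lie group $H$ act symplectically on $(M,\om)$ with equivariant
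momentum map $J$, and put $Z=J^{-1}(0)$. Each $Z_{(K)}$ is a submanifold of
$M$, and the restriction of $\om$ to it descends to a symplectic form on
$Z_{(K)}/H$. With the components of these quotients as strata, $Z/H$ is a
stratified symplectic space.
\end{theorem}

\begin{proof}
The result is due to Sjamaar and Lerman~\cite{SL91}. A proof is written out in
Section~\ref{sec:app}.
\end{proof}

Let now $H$ be a compact subgroup of $G$. A coadjoint orbit $\orb\subset\gu^*$
always carries its manifold structure as a homogeneous space, and the
invariant symplectic form
$\omkks_\lam(\zeta_X,\zeta_Y)=\pair{\lam,[X,Y]}$. This definition says that
\begin{equation}\label{eq:kks}
 i_{\zeta_X}\omkks=d\pair{\lam,X}\qquad(X\in\gu).
\end{equation}
So $\lam\mapsto\lam|\ho$ is a momentum map for $H$. We put
\begin{align*}
 Z&:=\orb\cap\ann\ho, & F&:=Z/H=\orb\spr{0}H,\\
 Z_{[L]}&:=\{\lam\in Z: H_\lam\text{ is conjugate to $L$ in $G$}\},
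 & F_{[L]}&:=Z_{[L]}/H .
\end{align*}
In \cite{Hoc04} the space $F_{[L]}$ is denoted by
$(\orb\spr{0}H)_{(L_0)_H^G}$, where $L_0\subset H$ is a conjugate of $L$.

\begin{corollary}[The fiber]\label{cor:fiber}
The set $Z_{[L]}$ is a submanifold of $\orb$, and $F_{[L]}$ is a manifold
whose components are strata of $F$. The form $\omkks$ induces a symplectic
form $\omkks_{[L]}$ on $F_{[L]}$.
\end{corollary}

\begin{proof}
The set $Z_{[L]}$ is a disjoint union of orbit types $Z_{(K)}$ of the
$H$-action. Each is open in $Z_{[L]}$ by Lemma~\ref{lem:types}. Apply
Theorem~\ref{thm:zero}.
\end{proof}

\section{The local picture}\label{sec:local}

In this section and the next, $G$ acts properly on $Q=Q_{(H)}$, and
$\pi: Q\to Q/G$ is the orbit map. On $T^*Q$ we have the Liouville form
$\theta$, the symplectic form $\Om=-d\theta$, and the equivariant momentum map
$\pair{\mu(p),X}=\pair{p,\zeta_X}$. The canonical forms of other cotangent
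bundles carry the base as a superscript.

We regard $P:=\mu^{-1}(\orb)$ as a closed subset of $T^*Q\times\orb$, via
$p\mapsto(p,\mu(p))$. If $\orb$ is locally closed, this gives the usual
topology and smooth functions on $P\subset T^*Q$. In general it gives the
topology used for orbit reduction in \cite{OR04}; for $Q=G$ it is this
topology that makes $P/G$ the manifold $\orb$. Since $\orb$ is an initial
submanifold of $\gu^*$, a submanifold of $T^*Q\times\orb$ contained in $P$ is
an initial submanifold of $T^*Q$. The manifold structures below are therefore
those of \cite{Hoc04}.

Fix a gauge $s: U\to Q$. The space $T_{s(x)}Q$ is the direct sum of
$Ts(T_xU)$ and the tangent space $\gu/\ho$ of the orbit. Hence
$p\mapsto(s^*p,\mu(p))$ is an isomorphism of vector bundles. Call its inverse
\[
 c: T^*U\times\ann\ho\longto T^*Q|s(U).
\]
As $H$ fixes $s(U)$ pointwise, $c$ is $H$-equivariant, where $H$ acts
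trivially on $T^*U$. We have
\begin{equation}\label{eq:key}
 \mu(c(\xi,\lam))=\lam\qquad\text{and}\qquad c^*\theta=\theta^U .
\end{equation}
Indeed, on a tangent vector at $(\xi,\lam)$ that projects to $x'\in T_xU$ the
form $c^*\theta$ takes the value $\pair{c(\xi,\lam),Ts.x'}=\pair{\xi,x'}$.

\begin{theorem}[Gauge fixing]\label{thm:local}
Each $P_{(L)}$ is a submanifold of $T^*Q\times\orb$, and the form
$\Om-\mu^*\omkks$ on it descends to a unique form on $P_{(L)}/G$, which is
symplectic. With the components of these quotients as strata, $P/G$ is a
stratified symplectic space. For every gauge, $c$ induces a diffeomorphism
\[
 \bar c: T^*U\times F\longto(P/G)|U
\]
that maps $(T^*U\times F_{[L]},\,\Om^U-\omkks_{[L]})$ symplectomorphically
onto $(P_{(L)}/G)|U$.
\end{theorem}

\begin{proof}
By \eqref{eq:key} the part of $P$ over $s(U)$ is $c(T^*U\times Z)$. Every
$G$-orbit in $P|U$ meets this part, and $g.s(x)\in s(U)$ only for $g\in H$.
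So $\bar c$ is bijective, and the isotropy group of $c(\xi,\lam)$ is $H_\lam$.

Let $D\subset G$ be the image of a local section of $G\to G/H$. The map
\[
 D\times T^*U\times Z\longto P,\qquad
 (g,\xi,\lam)\longmapsto g.c(\xi,\lam)
\]
is a diffeomorphism onto the part of $P$ over the open set $D.s(U)$. Its
inverse sends $p\in T_q^*Q$ to $(g,\,s^*(g^{-1}.p),\,g^{-1}.\mu(p))$, where
$g\in D$ is the solution of $q=g.s(\pi(q))$ and depends smoothly on $q$. Such
charts cover $P|U$. In each of them $P_{(L)}$ is
$D\times T^*U\times Z_{[L]}$, so it is a submanifold by
Corollary~\ref{cor:fiber}. Moreover, the orbit map followed by $\bar c^{-1}$
is $(g,\xi,\lam)\mapsto(\xi,[\lam])$. Thus both $\bar c$ and $\bar c^{-1}$ are
locally induced by smooth maps. It follows that $\bar c$ is a diffeomorphism,
and so is its restriction $T^*U\times F_{[L]}\to(P_{(L)}/G)|U$.

The form $\Om-\mu^*\omkks$ on $P_{(L)}$ is invariant. By \eqref{eq:kks} and
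the equivariance of $\mu$,
\[
 i_{\zeta_X}(\Om-\mu^*\omkks)=d\pair{\mu,X}-d\pair{\mu,X}=0 .
\]
So it descends uniquely to $P_{(L)}/G$. By \eqref{eq:key},
\[
 c^*(\Om-\mu^*\omkks)=\Om^U-\omkks\qquad\text{on }T^*U\times Z_{[L]} .
\]
Hence $\bar c$ pulls the descended form back to $\Om^U-\omkks_{[L]}$, which is
symplectic.

We have now identified $(P/G)|U$, with its smooth functions, strata and forms,
with the reduction at zero of $(T^*U\times\orb,\,\Om^U-\omkks)$ by $H$. So
(S1)--(S3) hold on $(P/G)|U$ by Theorem~\ref{thm:zero}, and therefore on
$P/G$.
\end{proof}

\section{Gauged reduction}\label{sec:gauged}

Let $A\in\Om^1(Q;\gu)$ be a \caps{generalized connection form}
\cite{AM95}. That is, $A$ is equivariant and $A(\zeta_X(q))-X\in\gu_q$ for all
$X\in\gu$ and $q\in Q$.

\subsection{The Weinstein realization}
The set $E:=\bigsqcup_{q\in Q}\ann\gu_q$ is a subbundle of $Q\times\gu^*$,
being the image of $T^*Q$ under a bundle map of constant rank. As in
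\cite{Hoc04} let
\[
 \WW:=T^*(Q/G)\times_{Q/G}E
 =\{(q,\eta,\lam):\eta\in T^*_{\pi(q)}(Q/G),\ \lam\in\ann\gu_q\},
\]
with the action $g.(q,\eta,\lam)=(g.q,\eta,g.\lam)$. Let $B\in\Om^1(\WW)$ be
the form whose value on a vector at $(q,\eta,\lam)$ projecting to $q'\in T_qQ$
is $\pair{\lam,A(q')}$.

\begin{proposition}\label{prop:W}
The map
\[
 \psi:\WW\longto T^*Q,\qquad
 (q,\eta,\lam)\longmapsto\eta\circ T_q\pi+\lam\circ A_q
\]
is an equivariant isomorphism of vector bundles over $Q$. The momentum map
$\mu_A:=\mu\circ\psi$ is $(q,\eta,\lam)\mapsto\lam$, and
$\sigma:=\psi^*\Om=\Om^{Q/G}-dB$.
\end{proposition}

\begin{proof}
Equivariance follows from that of $A$. The covector $\psi(q,\eta,\lam)$ takes
the value $\pair{\lam,X}$ on $\zeta_X(q)$, which is the formula for $\mu_A$.
So if this covector is zero, then $\lam=0$, and then $\eta=0$. As the ranks
agree, $\psi$ is an isomorphism. Finally, $\psi^*\theta=\theta^{Q/G}+B$ by the
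definition of the Liouville form.
\end{proof}

\subsection{The reduced space as a bundle}
Put $\WW\sporb G:=\mu_A^{-1}(\orb)/G$ and
$\lorb{\WW}:=\mu_A^{-1}(\orb)\cap\WW_{(L)}$. We write
\[
 \iota:\lorb{\WW}\hookto\WW,\qquad
 \lorb{\pi}:\lorb{\WW}\longto\lorb{\WW}/G=:(\WW\sporb G)_{(L)}
\]
for the inclusion and the orbit map. Further, let
$E^{\orb}:=\bigsqcup_{q\in Q}\orb\cap\ann\gu_q\subset Q\times\orb$, and define
$\chi:\WW\sporb G\to T^*(Q/G)$ by $\chi[q,\eta,\lam]=\eta$.

A \caps{(stratified) symplectic fiber bundle} is a bundle with a (stratified)
symplectic typical fiber whose local trivializations are diffeomorphisms
taking strata onto strata, and whose transition functions act on the fiber by
diffeomorphisms taking strata symplectomorphically onto strata.

\begin{theorem}[Hochgerner's gauged reduction theorem]\label{thm:main}
Suppose $G$ acts properly on $Q=Q_{(H)}$. Take any generalized connection form
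$A$, any coadjoint orbit $\orb$, and any isotropy class $(L)$ with
$\lorb{\WW}\neq\emptyset$.
\begin{enumerate}[\upshape (1)]
\item
Both $\WW\sporb G$ and $F=\orb\spr{0}H$ are stratified symplectic spaces.
Their subsets $(\WW\sporb G)_{(L)}$ and $F_{[L]}$ are symplectic manifolds
whose components are strata.
\item
There is a canonical identification
\[
 (\WW\sporb G)_{(L)}=T^*(Q/G)\times_{Q/G}(\lorb{E}/G),
\]
and $\chi$ makes this manifold a smooth symplectic fiber bundle over
$T^*(Q/G)$ with fiber $F_{[L]}$.
\item
The symplectic form $\lorb{\sigma}$ of $(\WW\sporb G)_{(L)}$ is the only form
with
\[
 (\lorb{\pi})^*\lorb{\sigma}=\iota^*\sigma-(\mu_A|\lorb{\WW})^*\omkks .
\]
There is a unique two-form $\lorb{\beta}$ with
\[
 (\lorb{\pi})^*\lorb{\beta}=\iota^*dB+(\mu_A|\lorb{\WW})^*\omkks ,
\]
and $\lorb{\sigma}=\chi^*\Om^{Q/G}-\lorb{\beta}$.
\item
There is a canonical identification
\[
 \WW\sporb G=T^*(Q/G)\times_{Q/G}(E^{\orb}/G),
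\]
and $\chi$ makes this space a stratified symplectic fiber bundle over
$T^*(Q/G)$ with fiber $\orb\spr{0}H$. In particular, all singularities lie in
the fiber.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1).
Use Corollary~\ref{cor:fiber}, and transport Theorem~\ref{thm:local} to $\WW$
by $\psi$.

Assertion (3).
The first formula is again Theorem~\ref{thm:local} transported by $\psi$.
Define $\lorb{\beta}:=\chi^*\Om^{Q/G}-\lorb{\sigma}$. It has the stated
pull-back because $\sigma=\Om^{Q/G}-dB$, and it is unique because
$\lorb{\pi}$ is a surjective submersion.

Assertions (2) and (4).
Since $\mu_A(q,\eta,\lam)=\lam$, we have
$\mu_A^{-1}(\orb)=T^*(Q/G)\times_{Q/G}E^{\orb}$. Over a coordinate patch $U$
of $Q/G$ this is $\R^{\dim U}\times E^{\orb}|U$, with $G$ acting on the second
factor only. So the fibered product commutes with passing to orbit types and
to orbit spaces. This gives both identifications.

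For a gauge $s: U\to Q$ define $e_s: T^*U\times Z\to\mu_A^{-1}(\orb)$ by
$e_s(\eta,\lam)=(s(x),\eta,\lam)$, where $\eta\in T^*_xU$. Applying $s^*$ and
$\mu$ to the covector $\psi(e_s(\eta,\lam))$ gives
\begin{equation}\label{eq:shear}
 \psi\circ e_s=c\circ\kappa,\qquad
 \kappa(\eta,\lam):=(\eta+\lam\circ(s^*A)_x,\ \lam).
\end{equation}
The shear $\kappa$ is a diffeomorphism of $T^*U\times Z$, inverted by changing
the sign. It is $H$-equivariant because $\psi$, $e_s$ and $c$ are. By
Theorem~\ref{thm:local}, therefore, $e_s$ induces a diffeomorphism
\[
 \bar e_s: T^*U\times F\longto\chi^{-1}(T^*U)
\]
that takes strata onto strata, and $T^*U\times F_{[L]}$ onto the part of type
$(L)$. As $\chi\circ\bar e_s$ is the first projection, $\bar e_s$ is a local
trivialization of both bundles.

If $s'=n.s$ is another gauge, then
$e_{s'}(\eta,\lam)=n(x).e_s(\eta,n(x)^{-1}.\lam)$. So the transition map is
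\[
 (\eta,[\lam])\longmapsto(\eta,[n(x)^{-1}.\lam]),\qquad n(x)\in N(H).
\]
An element of $N(H)$ acts on $\orb$ by a symplectomorphism that permutes the
$H$-orbits and preserves $Z$ and every $Z_{[L]}$. It thus acts on $F$ by a
diffeomorphism that preserves every $(F_{[L]},\omkks_{[L]})$. Hence both
bundles are symplectic.
\end{proof}

The next statement is the form in which the theorem is applied to spin
Calogero--Moser systems in \cite[Section~6]{Hoc04}.

\begin{corollary}
If $Q\cong G/H\times S$ for a global slice $S$, then
$\WW\sporb G\cong T^*S\times\orb\spr{0}H$, and the form on the part of type
$(L)$ is $\Om^S-\omkks_{[L]}$.
\end{corollary}

\begin{proof}
The slice is a gauge on all of $Q/G$. Apply Theorem~\ref{thm:local} and
Proposition~\ref{prop:W}.
\end{proof}

\begin{rem}[The two charts]
The chart $\bar c$ is adapted to the symplectic form, and $\bar e_s$ to the
projection $\chi$. The shear \eqref{eq:shear} moves $\eta$ within one
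cotangent fiber, on which $\Om^U$ vanishes. So $\bar e_s$ identifies the
restriction of $\lorb{\sigma}$ to each fiber of $\chi$ with $-\omkks_{[L]}$.
If $s^*A=0$, as in \cite{FP08}, the two charts agree. In general one cannot
trivialize $\chi$ by symplectomorphisms onto products. For example, for the
Hopf action of $S^1$ on $S^3$ and $\orb\neq\{0\}$ the fiber is a point, while
$\lorb{\beta}\neq0$.
\end{rem}

\section{Appendix: Reduction at zero}\label{sec:app}

We prove Theorem~\ref{thm:zero} by the local model argument of
\cite{SL91,BL97}; no novelty is claimed here. Three classical facts are used,
in which $K$ is a compact Lie group. The last two serve only for (S1) and
(S2).
\begin{enumerate}[(A)]
\item
Near a fixed point, a symplectic $K$-manifold is equivariantly
symplectomorphic to a neighborhood of $0$ in the tangent representation
(equivariant Darboux theorem, \cite[Chapter~7]{OR04}).
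\item
A finite dimensional real representation $V$ of $K$ has finitely many orbit
types \cite[Chapter~2]{DK99}. Its algebra of invariant polynomials has
finitely many generators $\rho=(\rho_1,\dots,\rho_n)$. Any such $\rho$ induces
a closed topological embedding $V/K\to\R^n$, and
$C^\infty(V)^K=\rho^*C^\infty(\R^n)$ \cite{Sch75}.
\item
Polynomial images of semialgebraic sets are semialgebraic. A semialgebraic set
has finitely many components, all semialgebraic. A semialgebraic submanifold
$R\subset\R^n\setminus\{0\}$ satisfies condition (b) over the point $\{0\}$
\cite[Chapter~2 and Section~9.7]{BCR98}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
\emph{The local model.}
Let $z\in Z=J^{-1}(0)$ and $K=H_z$, and let $\Sigma$ be a slice at $z$. Choose
a $K$-invariant splitting $\ho=\ko\oplus\mo$, and write $J=(J_\ko,J_\mo)$. The
map $X\mapsto\zeta_X(z)$ is an isomorphism of $\mo$ onto
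$\ho.z:=T_z(H.z)$. So $T_zJ_\mo$ is surjective with kernel $(\ho.z)^\om$. This
kernel contains $\ho.z$, because $J$ vanishes on $H.z$. Since
$T_zM=\ho.z\oplus T_z\Sigma$, the set $\Sigma_0:=\Sigma\cap J_\mo^{-1}(0)$ is
near $z$ a $K$-invariant submanifold, and $V:=T_z\Sigma_0$ is a complement of
$\ho.z$ in $(\ho.z)^\om$. Hence $\Sigma_0$ is symplectic near $z$.

By (A) identify $\Sigma_0$ near $z$ with a ball about $0$ in $V$. There
$J_\ko$ is a momentum map for $K$ that vanishes at $0$, so
$\pair{J_\ko(v),X}=\frac12\om(X.v,v)$. As $K$ is compact, the fixed subspace
$V^K$ is symplectic. Let $V'$ be its symplectic complement; then $J_\ko$
depends only on the $V'$-component. Take small invariant open balls
$D_0\subset V^K$ and $D'\subset V'$ about $0$, and put
$C:=D'\cap J_\ko^{-1}(0)$. Then a neighborhood of $H.z$ in $Z$ is
\[
 H\times_K(D_0\times C),\qquad\text{with orbit space}\quad D_0\times C/K .
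\]

\emph{Strata and forms.}
By Lemma~\ref{lem:types} the part of type $(K)$ is $H/K\times D_0$. So
$Z_{(K)}$ is a submanifold. On it $\om$ is invariant and
$i_{\zeta_X}\om=d\pair{J,X}=0$, so $\om$ descends. In the chart $D_0$ the
descended form is the symplectic form of $V^K$.

\emph{Conditions \textup{(S1)} and \textup{(S2)}.}
Choose generators $\rho$ for $V'$ with $\rho(0)=0$. Near any orbit, an
invariant smooth function on $D_0\times C$ extends to one on $V$, by a
partition of unity and averaging. So (B), applied to $V$ and
$\mathrm{id}\times\rho$, shows that $D_0\times C/K$ is diffeomorphic to the
locally closed set $D_0\times\rho(C)\subset V^K\times\R^n$.

The image of a $K$-orbit type $C_{(K')}$ is $\rho(C\cap(V')^{K'})$ with
finitely many sets of the same kind removed, namely those of strictly larger
isotropy classes. By (C) these images have finitely many components $R$
altogether, all semialgebraic. Each $D_0\times R$ is connected and of constant
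type, so it lies in one stratum, and it is open in that stratum by
Lemma~\ref{lem:types}. In particular $R$ is a submanifold, and the strata are
locally finite. The closure of $D_0\times R$ contains either all or none of
$D_0\times\{0\}$. So the closure of one stratum meets any other in an open and
closed subset. This proves (S1).

For $R\neq\{0\}$ the pair $(R,\{0\})$ satisfies (b) by (C). The tangent spaces
of $D_0\times R$ are the spaces $V^K\oplus T_rR$, so the pair
$(D_0\times R,\,D_0\times\{0\})$ satisfies (b) as well. This proves (S2).

\emph{Condition \textup{(S3)}.}
Locally, two smooth functions on $Z/H$ are induced by invariant functions
$f_1,f_2$ on $M$, again by extension and averaging. The Hamiltonian flow of
$f_i$ is equivariant and preserves $J$. Its generator is therefore tangent to
each $Z_{(K)}$, and projects to the Hamiltonian vector field of the induced
function on $Z_{(K)}/H$. So the stratumwise bracket is induced by the
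invariant smooth function $\{f_1,f_2\}$.
\end{proof}

\end{document}
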